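\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\hP}{\widehat P}
\newcommand{\one}{\mathbf 1}
\newcommand{\str}{\operatorname{str}}
\newcommand{\Err}{\operatorname{Err}}
\renewcommand{\phi}{\varphi}

\title{Reconstruction of Markov Random Fields\\ with Arbitrarily Strong Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bresler, Mossel and Sly showed that a non-degenerate Markov random field on $n$ vertices with maximum degree $d$ can be reconstructed from $O(\log n)$ samples, however strong its interactions are. Their general algorithm takes time of order $n^{2d+1}$. The faster algorithms found since need bounded interactions or apply to special families of models.

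We remove $d$ from the exponent for all models. Suppose the potentials involve at most $t$ vertices each and are otherwise arbitrary, with hard constraints allowed. For fixed degree and alphabet, $O(\tau^{-2}\log(n/\tau))$ samples suffice to find every edge whose endpoints have conditional correlation above $\tau$, with no false edges. For fixed $\tau$ the time is $O(n^t\log^2 n)$. The sample bound is optimal up to a constant factor whenever $\tau\ge n^{-O(1)}$.

For Ising models, Potts models and colorings in which all edges have conditional correlation above $\tau$, we also make the dependence on the degree polynomial. The graph is recovered from $\operatorname{poly}(d/\tau)\log n$ samples in time $\operatorname{poly}(d/\tau)\,n^2\log n$, uniformly over all couplings and external fields.
\end{abstract}

\section{Introduction}

We study how to recover the graph of a Markov random field from independent samples. Bresler, Mossel and Sly \cite{BMS} proved that logarithmically many samples suffice on graphs of bounded degree. Their hypothesis asks that each edge have a noticeable effect on an event of noticeable probability. It puts no upper bound on the interactions, and it allows forbidden configurations. Their algorithm searches through all candidate neighborhoods, so the degree appears in the exponent of the running time. Later work avoided this search by restricting the model. We show that it can be avoided without any such restriction.

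\subsection{Our Results}

The \emph{strength} of an edge is the $\ell_1$ distance between the joint law of its endpoints and the product of their marginals, conditioned on all other spins and averaged (Definition~\ref{d:str}). The general reconstruction theorem \cite[Theorem 3]{BMS} has two non-degeneracy parameters $\epsilon,\delta$. It uses $O(d\epsilon^{-2}\delta^{-4}\log n)$ samples and $O(n^{2d+1}\log n)$ time. Its hypothesis implies that every edge has strength above $2\epsilon\delta$ (Proposition~\ref{p:nondeg}).

Theorem~\ref{t:general} applies to every model whose potentials involve at most $t$ vertices each. It finds all edges of strength above $\tau$, and no non-edges, from $K\tau^{-2}\log(n/\tau)$ samples. Here $K$ depends only on $d$ and the alphabet. Under the hypothesis of \cite[Theorem 3]{BMS} it therefore recovers the graph from
\[
O_{d}\big(\epsilon^{-2}\delta^{-2}\log(n/\epsilon\delta)\big)\ \text{samples, in time}\ O_{d,\epsilon,\delta}(n^t\log^2 n),
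\]
for a fixed alphabet. The exponent of $n$ is $2$ for all pairwise models, and it is never more than $d+1$. Theorem~\ref{t:lower} shows that $\Omega(\tau^{-2}\log n)$ samples are necessary.

The constant $K$ is exponential in a power of $d$. Theorem~\ref{t:potts} replaces it by a polynomial for \emph{Potts-type} models. This class contains all pairwise models with two spins, Potts models with arbitrary couplings and fields, and $H$-colorings. If every edge has strength above $\tau$, then for a fixed alphabet $O(d^3\tau^{-8}\log(n/\tau))$ samples and nearly quadratic time suffice.

We do not obtain a bound polynomial in $d$ for all models. This and the other remaining gaps are listed in Section~\ref{s:open}.

\subsection{Related Work}

Bresler \cite{Bresler} gave a nearly quadratic algorithm for Ising models of bounded degree with bounded couplings. Vuffray et al.\ \cite{VMLC} reduced the sample size to a single exponential in the degree. Hamilton, Koehler and Moitra \cite{HKM} and Klivans and Meka \cite{KM} reached time about $n^t$ for potentials of order $t$; see also \cite{WSD,VML}. All of these bounds grow at least exponentially in the \emph{width} $\Lambda$, the largest total interaction at a vertex. They give nothing when a potential is infinite. The Sherrington--Kirkpatrick model, whose width is unbounded, is treated in \cite{GM,CK} with polynomially many samples.

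For hard constraints, the closest results are those of Bresler, Gamarnik and Shah \cite{BGS} on hard-core and strongly repelling models, and of Blanca et al.\ \cite{BCSV}. The latter treat $H$-colorings with a known constraint graph, when there are many colors or the system is permissive or satisfies Dobrushin's condition. They also show that exponentially many samples can be needed without a non-degeneracy assumption. To our knowledge, no earlier algorithm with $O(\log n)$ samples covers all pairwise models of \cite[Theorem 3]{BMS} in time $n^{o(d)}$.

The table gives a summary for a fixed alphabet. In it $\alpha$ is the smallest coupling, and the time column shows only the power of $n$.

\begin{center}
\begin{tabular}{|l|l|c|l|}\hline
{\bf Method} & {\bf Potentials} & {\bf Time} & {\bf Samples}\\ \hline\hline
\cite[Theorem 3]{BMS} & arbitrary & $n^{2d+1}$ & $d\epsilon^{-2}\delta^{-4}\log n$\\ \hline
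\cite{KM} & width at most $\Lambda$ & $n^t$ & $e^{O(t(1+\Lambda))}\alpha^{-4}\log(n/\alpha)$\\ \hline
\cite{BGS,BCSV} & special constraints & $n^2$ & $c\log n$, $c$ model dependent\\ \hline
Theorem~\ref{t:general} & arbitrary & $n^t$ & $K\tau^{-2}\log(n/\tau)$\\ \hline
Theorem~\ref{t:potts} & Potts-type, unbounded & $n^2$ & $d^3\tau^{-8}\log(n/\tau)$\\ \hline
\end{tabular}
\end{center}

Santhanam and Wainwright \cite{SW} proved that exponential dependence on the width is unavoidable if edges are measured by their couplings. This is consistent with Theorem~\ref{t:potts}, since an edge with a large coupling can have tiny strength. The exponent of $n$ must grow linearly with $t$ for statistical algorithms \cite{BGS}, and for all algorithms if sparse parity with noise is hard \cite{KM}.

Several of our tools are borrowed. The forecaster in Theorem~\ref{t:general} is a form of defensive forecasting \cite{VTS}. It enforces multiaccuracy and threshold calibration by multiplicative weights, as in Okoroafor, Kleinberg and Kim \cite{OKK}. The use of calibration and multiaccuracy to handle an unknown monotone link comes from \cite{GHKRW,GGKS}. Our edge statistic is a product of residuals, as in the conditional independence test of Shah and Peters \cite{SP}. Lemma~\ref{l:cramer} is the classical argument bounding the weights of a threshold function \cite{MTT}. The algorithm of Theorem~\ref{t:potts} grows a neighborhood and then prunes it, as in \cite{Bresler}, using fully corrective greedy selection \cite{SSZ}. Its loss interpolates between the logistic loss and the interaction screening loss of \cite{VMLC}.

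\section{Preliminaries}

Let $G=(V,E)$ have $n$ vertices and maximum degree at most $d$, where $1\le d<n$. Write $N(v)$ for the neighborhood of $v$. Spins take values in a set $\A$ of size $A\ge2$, and $2\le t\le d+1$.

\begin{definition}
A \emph{Markov random field of order $t$} on $G$ is a distribution on $\A^V$ of the form
\begin{equation}\label{e:gibbs}
P(x)\propto\exp\Big(\sum_c\Psi_c(x_c)\Big),
\end{equation}
where $c$ ranges over the cliques of size at most $t$ and each $\Psi_c$ takes values in $[-\infty,\infty)$. It is \emph{Potts-type} if the exponent equals
\[
\sum_{v\in V}h_v(x_v)+\sum_{uv\in E}\beta_{uv}H_{uv}(x_u,x_v),
\]
where $H_{uv}$ takes values in $\{0,1\}$, the numbers $h_v(a),\beta_{uv}$ lie in $[-\infty,\infty)$, and $-\infty\cdot0=0$.
\end{definition}

Every pairwise model with $A=2$ is Potts-type, because any three finite entries of a $2\times2$ potential can be absorbed into the fields.

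\begin{definition}\label{d:str}
For $u\ne v$ let $R=X(V-\{u,v\})$. The \emph{strength} of the pair is
\[
\str(u,v)=\sum_r P(R=r)\sum_{a,b\in\A}\big|P(X(u)=a,X(v)=b\mid r)-P(X(u)=a\mid r)\,P(X(v)=b\mid r)\big|.
\]
\end{definition}

An estimator receives independent samples $X^1,\dots,X^k$ and the parameters $d,t,A,\tau$, together with a failure probability $\rho$. It knows nothing else about the potentials. We take $0<\tau<1$ and $0<\rho<1/2$. We write $Pf$ for an expectation and $\hP f$ for a sample average. Arithmetic operations, $\exp$ and $\log$ have unit cost.

\paragraph{Finite potentials.}
It suffices to prove our upper bounds for finite potentials. Indeed, replace each $-\infty$ in the parameters by a finite number and let that number tend to $-\infty$. The resulting models have the same graph and type, and they converge to $P$. Strengths are continuous in $P$, so a strict inequality $\str(u,v)>\tau$ eventually holds for the approximations. For a fixed estimator and fixed $k$, the probability of each output is also continuous in $P$. Our estimators and sample sizes do not depend on the potentials, so the guarantees pass to the limit. The same argument covers any limit of such models, for example zero temperature limits.

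\paragraph{Comparisons.}
A \emph{comparison} at $v$ is an ordered pair $(b,b')$ of distinct spins. Given one, put
\[
Y=X(V-v),\qquad I=\one\{X(v)\in\{b,b'\}\},\qquad Z=\one\{X(v)=b\},
\]
and
\[
p(y)=P(Z=1\mid I=1,Y=y)=\sigma(\lambda(y)),\qquad \sigma(z)=1/(1+e^{-z}).
\]
A \emph{monomial} of degree $i$ on $U\subseteq V$ is the indicator that a given set of $i$ vertices of $U$ carries a given assignment. The monomial of degree $0$ is the constant $1$. By \eqref{e:gibbs}, $\lambda$ is a linear combination of monomials of degree at most $t-1$ on $N(v)$. The number of these is at most
\[
D=(dA+1)^{t-1}.
\]

Given also $u\ne v$ and spins $a\ne a'$, write $y=(a,r)$ when $y_u=a$ and the other coordinates equal $r$. Define
\begin{equation}\label{e:c}
\pi_a(r)=P(X(u)=a,I=1,R=r),\qquad
c(r)=\frac{\pi_a(r)\pi_{a'}(r)}{\pi_a(r)+\pi_{a'}(r)}\big(p(a,r)-p(a',r)\big).
\end{equation}

\begin{lemma}\label{l:table}
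For some choice of $a\ne a'$ and $b\ne b'$ we have $\sum_r|c(r)|\ge\str(u,v)/A^4$.
\end{lemma}

\begin{proof}
Abbreviate $P(a,b,r)=P(X(u)=a,X(v)=b,R=r)$, and similarly for its marginals. Then
\[
P(a,b,r)-\frac{P(a,r)P(b,r)}{P(r)}=\sum_{a'\ne a,\ b'\ne b}\frac{P(a,b,r)P(a',b',r)-P(a,b',r)P(a',b,r)}{P(r)}.
\]
Each numerator equals $\pi_a(r)\pi_{a'}(r)(p(a,r)-p(a',r))$ for the comparison $(b,b')$. Also $P(r)\ge\pi_a(r)+\pi_{a'}(r)$. Take absolute values and sum over $a,b,r$. There are fewer than $A^4$ quadruples $(a,a',b,b')$.
\end{proof}

\begin{lemma}\label{l:cramer}
Consider finitely many linear equations and weak inequalities in $m$ unknowns, with coefficients in $\{0,\pm1\}$ and right-hand sides in $[-L,L]$. If there is a solution, then there is one whose coordinates are all at most $m!\,L$ in absolute value.
\end{lemma}

\begin{proof}
A minimal face of the solution polyhedron is an affine space, cut out by some of the constraints taken as equations. Choose a maximal nonsingular square subsystem of these equations, and set the other unknowns to zero. In Cramer's rule the denominator is a nonzero integer and each numerator is at most $m!\,L$ in absolute value.
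\end{proof}

\section{Lower Bound on Sample Complexity}

We first record the standard information-theoretic bound (compare \cite{SW}) in terms of strength.

\begin{theorem}\label{t:lower}
Let $\tau\le1/4$ and $n\ge 3$. Suppose an estimator recovers, with probability at least $1/2$, the graph of every Ising model that has a single edge, of strength above $\tau$. Then
\[
k\ge\frac{\frac12\log\binom n2-\log2}{4\tau^2}.
\]
\end{theorem}

\begin{proof}
Choose $\{u,v\}$ uniformly, and let $P(x)=2^{-n}(1+2\tau x_ux_v)$ on $\{\pm1\}^V$. The edge has strength $2\tau$. The Kullback--Leibler divergence of $P$ from the uniform law is at most the chi-square divergence, which is $4\tau^2$. By Fano's inequality the success probability is at most $(4\tau^2k+\log 2)/\log\binom n2$.
\end{proof}

\section{Reconstruction}

We give two algorithms. The first applies to every model and has the optimal dependence on $\tau$. The second applies to Potts-type models and is polynomial in all parameters.

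\subsection{General Reconstruction}

\begin{theorem}\label{t:general}
There are a constant $K=\exp(O(D\log D))$ and a randomized estimator with the following property. Given
\[
k=\Big\lceil K\tau^{-2}\log\frac{n}{\tau\rho}\Big\rceil
\]
samples from any Markov random field of order $t$ on $G$, it outputs, with probability at least $1-\rho$, a subgraph of $G$ containing every edge of strength above $\tau$. It uses at most $Kk(n^t+n/\tau)\log(n/\rho)$ operations.
\end{theorem}

\begin{remark}
The estimator never estimates the potentials. The key point is that $p$ is a monotone function of a polynomial with bounded coefficients, even when the coefficients of $\lambda$ are huge. This lets us learn $p$ with mean square error of order $\tau$. The edge test multiplies two residuals, so its bias is of the order of that squared error.
\end{remark}

Set
\[
\chi=(D+1)!,\qquad \xi=\frac{\tau}{80A^4\chi^2},\qquad J=\lceil1/\xi\rceil,
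\]
and define the ramps $\psi_i(q)=\min\{1,\max\{0,Jq-i\}\}$ for $0\le i<J$ and $q\in[0,1]$.

\begin{lemma}\label{l:index}
Fix a comparison at $v$. There are a linear combination $s(y)$ of the monomials of degree at most $t-1$ on $N(v)$, and a linear combination $\bar\Gamma(q)$ of $1,\psi_0,\dots,\psi_{J-1}$, with the following properties. The absolute values of all their coefficients sum to at most $5\chi$. For all $y$ and $q\in[0,1]$, we have $|s(y)-\bar\Gamma(q)|\le3\chi$ and
\begin{equation}\label{e:index}
(p(y)-q)\big(s(y)-\bar\Gamma(q)\big)\ge(p(y)-q)^2-4\chi\xi.
\end{equation}
\end{lemma}

\begin{proof}
Require $s(y)-s(y')\ge1$ whenever $\lambda(y)>\lambda(y')$, and $s(y)=s(y')$ whenever $\lambda(y)=\lambda(y')$. A large multiple of $\lambda$ satisfies these constraints. By Lemma~\ref{l:cramer} there is a solution whose coefficients have $\ell_1$ norm at most $D\cdot D!\le\chi$.

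Define $\Gamma$ on $[0,1]$ by $\Gamma(p(y))=s(y)$, interpolating linearly between these points and extending with slope $1$ at both ends. Distinct values of $p$ differ by less than $1$, while the corresponding values of $s$ differ by at least $1$. So $\Gamma$ has slope at least $1$ everywhere, and $|\Gamma|\le\chi+1$. Let
\[
\bar\Gamma=\Gamma(0)+\sum_{i<J}\Big(\Gamma\big(\tfrac{i+1}J\big)-\Gamma\big(\tfrac iJ\big)\Big)\psi_i
\]
be its linear interpolant on the grid of mesh $1/J$. The coefficients of $s$ and $\bar\Gamma$ have total size at most $\chi+3(\chi+1)\le5\chi$, and $|s-\bar\Gamma|\le2\chi+1\le3\chi$.

By continuity, $\bar\Gamma(q)=\Gamma(\tilde q)$ for some $\tilde q$ with $|\tilde q-q|\le\xi$. Writing $p=p(y)$, we get
\[
(p-q)\big(\Gamma(p)-\Gamma(\tilde q)\big)\ge(p-\tilde q)\big(\Gamma(p)-\Gamma(\tilde q)\big)-3\chi\xi\ge(p-\tilde q)^2-3\chi\xi\ge(p-q)^2-(3\chi+2)\xi.\qedhere
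\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:general}]
Let $F_0=V$ and $m=\lceil e(d+1)\log(2n^2/\rho)\rceil$. Draw sets $F_1,\dots,F_m$, putting each vertex in each set independently with probability $d/(d+1)$. For non-adjacent $u\neq v$, a given set contains $N(v)$ and omits $u$ with probability at least $1/(e(d+1))$. So with probability at least $1-\rho/2$, every ordered non-adjacent pair has such a set. Fix a family for which this holds.

\medskip\noindent\emph{The forecasters.}
We run one forecaster for each vertex $v$, each comparison at $v$, and each $F\in\{F_0,\dots,F_m\}$. Its \emph{tests} $T(y,q)$ are the functions $\pm\psi_i(q)$ and $\pm\phi(y)$, where $\phi$ is a monomial of degree at most $t-1$ on $F-v$. Each test has a weight $W_T$, initially $1$.

Before reading sample $j$, let $g_j(y,q)=\sum_TW_TT(y,q)$, which is continuous in $q$. Put $q_j(y)=0$ if $g_j(y,0)\le0$. Otherwise let $q_j(y)$ be the smallest zero of $g_j(y,\cdot)$ in $[0,1]$, or $1$ if there is none. In every case
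\begin{equation}\label{e:defend}
g_j(y,q_j(y))\,(z-q_j(y))\le0\qquad\text{for }z\in\{0,1\}.
\end{equation}
The function $q_j$ is determined by the earlier samples, and it depends only on the coordinates in $F-v$. Now read sample $j$, put $e_j=I_j(Z_j-q_j(Y^j))$, and multiply each $W_T$ by $1+\xi e_jT(Y^j,q_j(Y^j))$.

By \eqref{e:defend} the total weight never increases. So no weight ever exceeds the number of tests, which is at most $M=2(nA+1)^{t-1}+2J$. Since $\log(1+x)\ge x-x^2$ for $|x|\le1/2$, every test satisfies
\begin{equation}\label{e:regret}
\frac1k\sum_je_jT(Y^j,q_j(Y^j))\le\xi+\frac{\log M}{\xi k}\le2\xi,
\end{equation}
where the last step holds for our $k$ if $K$ is large enough.

\medskip\noindent\emph{The edge test.}
Let $Q_F=\frac1k\sum_je_j^2$. Call $F$ \emph{admissible} for the comparison if $Q_F\le Q_V+18\chi\xi$.

For a pair $u\ne v$, go through all comparisons $(b,b')$ at $v$ and $(a,a')$ at $u$. Primes on $F,I,Z,p,q_j,e_j$ will refer to the comparison at $u$. Take the first admissible $F$ with $u\notin F$, and the first admissible $F'$ with $v\notin F'$. If either does not exist, declare $uv$ an edge. Otherwise compute
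\[
\widehat C_\phi=\frac1k\sum_je_je'_j\,\phi(R^j)
\]
for each monomial $\phi$ of degree at most $t-2$ on $V-\{u,v\}$. Declare $uv$ an edge if $|\widehat C_\phi|>37\chi\xi$ for some $\phi$. The output consists of the declared edges.

\medskip\noindent\emph{Concentration.}
Suppose $f_j:\A^V\to[-1,1]$ is determined by $X^1,\dots,X^{j-1}$. By the Azuma--Hoeffding inequality,
\begin{equation}\label{e:azuma}
\Big|\frac1k\sum_j\big(f_j(X^j)-Pf_j\big)\Big|\le\xi
\end{equation}
except with probability $2e^{-k\xi^2/2}$. For every forecaster we apply this to the two sequences
\[
I\big[(Z-q_j)^2-(Z-p)^2\big]\qquad\text{and}\qquad I(Z-q_j)\big(s-\bar\Gamma(q_j)\big)/(3\chi).
\]
We also apply it to $II'(Z-q_j)(Z'-q_j')\phi$, for every pair $u,v$, all comparisons, all $F\not\ni u$ and $F'\not\ni v$, and all $\phi$ as above. There are at most $(nAm)^{O(t)}$ sequences in all. For a suitable $K=\exp(O(D\log D))$, they all satisfy \eqref{e:azuma} with probability at least $1-\rho/2$. Assume this from now on.

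\medskip\noindent\emph{Admissible forecasters are accurate.}
Put $\Err_F=\frac1k\sum_jP[I(p-q_j)^2]$. If $F\supseteq N(v)$, then $s-\bar\Gamma$ is a combination of tests with nonnegative coefficients summing to at most $5\chi$. So \eqref{e:regret} and \eqref{e:azuma} give
\[
\frac1k\sum_jP\big[I(p-q_j)\big(s-\bar\Gamma(q_j)\big)\big]\le10\chi\xi+3\chi\xi.
\]
By \eqref{e:index}, $\Err_F\le17\chi\xi$. In particular this holds for $F=V$.

For every $F$, the first sequence gives $|Q_F-\hP[I(Z-p)^2]-\Err_F|\le\xi$. Hence $Q_F-Q_V$ is within $2\xi$ of $\Err_F-\Err_V$. It follows that every $F\supseteq N(v)$ is admissible, and that every admissible $F$ has $\Err_F\le36\chi\xi$.

\medskip\noindent\emph{The statistic is accurate.}
Suppose $F\not\ni u$ and $F'\not\ni v$ are admissible. Then $q_j$ and $q'_j$ are functions of $R$. Let $\bar p(r)$ and $\bar p'(r)$ be the means of $Z$ and $Z'$ given $R=r$ and $II'=1$. The quantity $c(r)$ in \eqref{e:c} is the covariance of $Z,Z'$ under the same conditioning, multiplied by $P(R=r,II'=1)$. So, with $C_\phi=\sum_rc(r)\phi(r)$,
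\[
P\big[II'(Z-q_j)(Z'-q'_j)\phi\big]=C_\phi+P\big[II'(\bar p-q_j)(\bar p'-q'_j)\phi\big].
\]
Since $I'$ is a function of $Y$, we have $\bar p(r)=P[\,p(Y)\mid R=r,II'=1]$. Jensen's inequality gives $P[II'(\bar p-q_j)^2]\le P[I(p-q_j)^2]$, and the same holds at $u$. By Cauchy--Schwarz and \eqref{e:azuma},
\begin{equation}\label{e:stat}
|\widehat C_\phi-C_\phi|\le\xi+\sqrt{\Err_F\Err_{F'}}\le37\chi\xi.
\end{equation}

\medskip\noindent\emph{Correctness.}
Suppose $uv\notin E$. Then admissible sets $F\not\ni u$ and $F'\not\ni v$ exist for all comparisons. Also $p$ does not depend on $y_u$, so $c\equiv0$. By \eqref{e:stat} the pair is not declared an edge.

Suppose $\str(u,v)>\tau$, and take the comparisons given by Lemma~\ref{l:table}. We may assume that $F$ and $F'$ exist, since otherwise the edge is declared. The sign of $c(r)$ is the sign of $\lambda(a,r)-\lambda(a',r)$. This difference is a combination of monomials of degree at most $t-2$ on $N(v)-u$. By Lemma~\ref{l:cramer}, some combination of these monomials, with coefficients of $\ell_1$ norm at most $\chi$, is at least $1$ where $c>0$ and at most $-1$ where $c<0$. Summing it against $c$ gives
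\[
\chi\max_\phi|C_\phi|\ge\sum_r|c(r)|>\tau/A^4=80\chi^2\xi.
\]
By \eqref{e:stat}, some $|\widehat C_\phi|$ exceeds $43\chi\xi$, so the edge is declared.

\medskip\noindent\emph{Running time.}
There are at most $nA^2(m+1)$ forecasters. Each spends $O(tM)$ operations per sample, since $g_j(Y^j,\cdot)$ is piecewise linear and its values on the grid are prefix sums. There are at most $n^2A^4(nA+1)^{t-2}$ statistics, each costing $O(tk)$. Enlarging $K$ gives the stated bound.
\end{proof}

\subsection{Polynomial Bounds for Potts-Type Models}

The constant $\chi$ reflects the exponentially large weights that threshold functions can require \cite{Hastad}. We now avoid it by finding neighbors at one scale at a time. Vertices already found receive essentially unconstrained coefficients. We show that the largest coupling not yet found always produces a polynomially large gradient.

\begin{theorem}\label{t:potts}
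There are an absolute constant $C$ and an estimator with the following property. Suppose $P$ is Potts-type and every edge of $G$ has strength above $\tau$. Given
\[
k=\Big\lceil CA^Cd^3\tau^{-8}\log\frac n{\tau\rho}\Big\rceil
\]
samples, the estimator outputs $G$ with probability at least $1-\rho$. It uses $(dA/\tau)^{O(1)}n^2\log(n/\rho)+nk^{O(1)}$ operations.
\end{theorem}

\begin{remark}
The logistic loss does not suffice for our argument. It allows a fit to be confidently wrong on a rare event, and a missing neighbor that acts only on that event may contribute an exponentially small gradient. The loss below penalizes such errors more steeply. Its slope is still bounded, which keeps the sampling error under control.
\end{remark}

Set
\[
\gamma=\frac\tau{A^4},\qquad \kappa=\frac\gamma{80},\qquad \zeta=\frac{\kappa^2\gamma^2}{6000},\qquad \theta=\frac{\kappa\gamma}{3000\,dA},\qquad z_0=1+2\log\frac1\kappa,
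\]
and define
\[
\omega(z)=\frac1{e^{z/2}+\kappa(1+e^z)},\qquad \ell(z)=\int_z^\infty\omega,\qquad w(z)=\frac1{\kappa+1/(2\cosh(z/2))}.
\]
The function $w$ is even, $w\le1/\kappa$, and $\omega(z)=w(z)\sigma(-z)$. The function $\ell$ is elementary, as the substitution $e^{z/2}$ shows. Write $P_z$ for the Bernoulli law with mean $\sigma(z)$, and put
\[
\Phi(z)=\log(1+e^z),\qquad \Delta(x,z)=\Phi(x)-\Phi(z)-\sigma(z)(x-z)\ge0.
\]
Since $\log P_z(Z)=Zz-\Phi(z)$, we have the identity
\begin{equation}\label{e:identity}
(Z-\sigma(z))(x-z)=\log\frac{P_x(Z)}{P_z(Z)}+\Delta(x,z).
\end{equation}

\begin{lemma}\label{l:loss}
The following hold.
\begin{enumerate}
\item[(i)] $\ell(0)\le2$ and $0\le\ell''\le\omega\le1/\kappa$. Also $\ell''(z+x)\le e\,\ell(z)$ for $|x|\le1$.
\item[(ii)] $\ell(z)\ge1/(3\kappa)$ for $z\le-z_0$.
\item[(iii)] $w(z)\Delta(x,z)\ge\frac\kappa{45}|x-z|\min\{|x-z|,1\}$ for $|z|\le z_0$.
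\end{enumerate}
\end{lemma}

\begin{proof}
We have $\omega(z)\le e^{-z/2}$ and $0\le-\omega'\le\omega$. The latter gives $\omega(z+x)\le e^{|x|}\omega(z)$ and $\ell\ge\omega$. This proves (i).

On $[-z_0,1-z_0]$ we have $\omega\ge1/(2\kappa+\kappa^3)$, which proves (ii).

For (iii), use $\Phi''(z+x)\ge e^{-|x|}\Phi''(z)$. With $y=|x-z|$, integrating twice gives
\[
\Delta(x,z)\ge\Phi''(z)(e^{-y}-1+y)\ge\tfrac13\Phi''(z)\,y\min\{y,1\}.
\]
Finally, put $\varsigma=2\cosh(z/2)\le2\sqrt e/\kappa$. Then $w(z)\Phi''(z)=1/(\kappa\varsigma^2+\varsigma)\ge\kappa/15$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:potts}]
We reconstruct $N(v)$ separately for each $v$. Put
\[
n_0=\Big\lceil\frac{80A^2}{\theta^2}\Big\rceil,\qquad B=2(d+A)!\,k,\qquad B'=2B(n_0+1),\qquad \eta=\min\Big\{\frac{\theta^2}{40},\frac{\kappa\zeta^2}{2B'^2}\Big\}.
\]
The large number $B$ will enter the sample size and running time only through its logarithm.

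\medskip\noindent\emph{Fitting on a set.}
For $S\subseteq V-v$ with $|S|\le n_0$, let $\B_S$ consist of the combinations of monomials of degree at most $1$ on $S$ with coefficients in $[-B,B]$. Call $f\in\B_S$ a \emph{grid function} if its coefficients are multiples of $\nu=1/\lceil2(n_0+1)/(\kappa\eta)\rceil$. For each comparison at $v$ define two convex losses,
\[
\cL(f)=\hP\big[I\,\ell((2Z-1)f(Y))\big],\qquad \cL_0(f)=-\hP\big[I\log P_{f(Y)}(Z)\big].
\]
Both are $(1/\kappa)$-Lipschitz in $\|f\|_\infty$. To \emph{fit} a loss on $S$ means to find a grid function whose loss is within $\eta$ of the minimum over $\B_S$. We do this by running the ellipsoid method \cite{GLS} to accuracy $\eta/2$ and rounding. It takes time polynomial in $k$, $n_0A$ and $\log(B/\eta)$, which is $k^{O(1)}$.

The derivative of $\cL$ at $f$ in a direction $\phi$ is $-g_f(\phi)$, where
\[
g_f(\phi)=\hP\big[I\,w(f)\,(Z-\sigma(f))\,\phi\big].
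\]
A fit $f$ of $\cL$ on $S$ satisfies
\begin{equation}\label{e:station}
\cL(f)\le3,\qquad g_f(f'-f)\le\zeta\quad\text{for all }f'\in\B_S.
\end{equation}
The first bound holds because $0\in\B_S$. For the second, note that $\|f'-f\|_\infty\le B'$. By Lemma~\ref{l:loss}(i), for $0\le x\le1$,
\[
-\eta\le\cL(f+x(f'-f))-\cL(f)\le-x\,g_f(f'-f)+x^2B'^2/(2\kappa).
\]
Now take $x=\kappa\zeta/B'^2$.

\medskip\noindent\emph{The algorithm.}
Start with $S=\emptyset$, and fit $\cL$ on $S$ for every comparison. Suppose one of the fits $f$ has $|g_f(\phi)|\ge\theta$ for some $\phi=\one\{y_i=a\}$ with $i\notin S\cup\{v\}$. Then add one such $i$ to $S$ and repeat.

When no vertex can be added, prune $S$ as follows. For each $u\in S$ and each comparison, fit $\cL_0$ on $S$ and on $S-u$, obtaining $f_S$ and $f_{S-u}$. Declare $u$ a neighbor of $v$ if $\cL_0(f_{S-u})>\cL_0(f_S)+3\zeta$ for some comparison.

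At most $n_0$ vertices are added. Indeed, by Lemma~\ref{l:loss}(i) and \eqref{e:station},
\[
\cL(f+x\phi)\le\cL(f)-x\,g_f(\phi)+5x^2\qquad(|x|\le1).
\]
Taking $x=\pm\theta/10$ shows that each addition lowers $\min_{\B_S}\cL$ by at least $\theta^2/20-\eta\ge\theta^2/40$ for one comparison. It raises none of these minima. They are nonnegative, and their sum starts at no more than $2A^2$.

\medskip\noindent\emph{Replacing the parameters.}
For each comparison $(b,b')$,
\[
\lambda(y)=h_v(b)-h_v(b')+\sum_{i\in N(v)}\beta_{iv}\big(H_{iv}(y_i,b)-H_{iv}(y_i,b')\big).
\]
This is a linear form, with coefficients in $\{0,\pm1\}$, in at most $d+A$ parameters $h_v(\cdot),\beta_{iv}$. We seek new parameters $h^\circ(\cdot),\beta_i^\circ$ such that, for all comparisons and all $y$, the resulting $\lambda^\circ$ satisfies
\[
\lambda^\circ=\lambda\ \text{ if }|\lambda|\le k,\qquad \lambda^\circ\ge k\ \text{ if }\lambda>k,\qquad \lambda^\circ\le-k\ \text{ if }\lambda<-k.
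\]
The true parameters are a solution, so Lemma~\ref{l:cramer} gives one bounded by $B/2$. Thus $\lambda^\circ\in\B_{N(v)}$, and $p^\circ=\sigma(\lambda^\circ)$ is within $e^{-k}$ of $p$.

For each comparison, let $P^\circ$ be the law of $(Y,I,Z)$ in which $(Y,I)$ has its true law and $p$ is replaced by $p^\circ$. The laws of $k$ samples under $P$ and $P^\circ$ are within $ke^{-k}$ in total variation.

\medskip\noindent\emph{Concentration.}
For any function $F$ of $(Y,I,Z)$, Markov's inequality shows that under $P^\circ$
\begin{equation}\label{e:markov}
\hP F\ge-\log P^\circ e^{-F}-\zeta
\end{equation}
except with probability $e^{-k\zeta}$. For every $v$, every comparison, and every grid function $f$ on at most $n_0$ vertices, we apply this to the indicators of the events
\[
\mathcal D=\{I=1,\ (2Z-1)f<-z_0\},\qquad
\mathcal E_u=\{I=1,\ |f|\le z_0,\ |\lambda^\circ-f|\ge|\beta_u^\circ|/2\}\quad(u\in N(v)).
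\]
We also apply it to $\kappa w(f)\,\Xi$ and $\Xi/2$, where $\Xi=I\log(P_{\lambda^\circ}(Z)/P_f(Z))$.

The number of functions is at most $nA^2(d+3)(n+1)^{n_0}(2B/\nu+1)^{n_0A+1}$. Here
\[
n_0=O(d^2A^4\gamma^{-4}),\qquad \zeta^{-1}=O(\gamma^{-4}),\qquad \log(B/\nu)=O\big((d+A)\log(d+A)+\log(k/\gamma)\big).
\]
So for large enough $C$, the failure probabilities in \eqref{e:markov} sum to at most $\rho/2$. For such $C$ we also have $nA^2ke^{-k}\le\rho/2$ and $e^{-k}\le\gamma/2$. Hence with probability at least $1-\rho$ all these inequalities hold for the actual samples. Assume this from now on. They give
\begin{align}
\hP(\mathcal E)&\ge P^\circ(\mathcal E)/2-\zeta\qquad\text{for }\mathcal E=\mathcal D\text{ or }\mathcal E_u,\label{e:c1}\\
\hP[w(f)\,\Xi]&\ge-\zeta/\kappa,\label{e:c2}\\
\cL_0(f)-\cL_0(\lambda^\circ)&\ge P^\circ\big[I(p^\circ-\sigma(f))^2\big]-2\zeta.\label{e:c3}
\end{align}
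For \eqref{e:c1} we used $1-1/e\ge1/2$. For \eqref{e:c2} we used $P^\circ e^{-\kappa w(f)\Xi}\le1$, which follows from Jensen's inequality because $\kappa w\le1$. For \eqref{e:c3} we used $\sqrt{pq}+\sqrt{(1-p)(1-q)}\le1-(p-q)^2/2$.

\medskip\noindent\emph{The witness for an edge.}
For $u\in N(v)$, take $a,a'$ and the comparison $(b,b')$ from Lemma~\ref{l:table}. Put
\[
\mu(r)=\min\{\pi_a(r),\pi_{a'}(r)\},\qquad \varepsilon(r)=|p^\circ(a,r)-p^\circ(a',r)|.
\]
We have $\sum_r\mu(r)\le1/2$ and $|c(r)|\le\mu(r)|p(a,r)-p(a',r)|$. Therefore
\begin{equation}\label{e:witness}
\sum_r\mu(r)\varepsilon(r)>\gamma-e^{-k}\ge\gamma/2.
\end{equation}
Let $M=|\beta^\circ_u|$. The difference $\lambda^\circ(a,r)-\lambda^\circ(a',r)$ equals $\beta_u^\circ$ times an integer in $[-2,2]$ that does not depend on $r$. It is nonzero by \eqref{e:witness}. Hence
\begin{equation}\label{e:jump}
M\le|\lambda^\circ(a,r)-\lambda^\circ(a',r)|\le2M\qquad\text{for all }r.
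\end{equation}
Since $\sigma'\le1/4$, it follows that $\varepsilon(r)\le m_0:=\min\{M/2,1\}$. By \eqref{e:witness}, $M>\gamma$.

\medskip\noindent\emph{The search finds all neighbors.}
Suppose $N(v)\not\subseteq S$. Choose $u\in N(v)-S$ with $M=|\beta_u^\circ|$ largest, and take its witness. Let $f$ be the fit of $\cL$ on $S$ for that comparison. It does not depend on $y_u$, so it is a function of $r$.

By Lemma~\ref{l:loss}(ii) and \eqref{e:station}, $\hP(\mathcal D)\le9\kappa$. So \eqref{e:c1} gives $P^\circ(\mathcal D)\le20\kappa=\gamma/4$. If $f(r)>z_0$, then
\[
P^\circ(\mathcal D,R=r)\ge\mu(r)\max\{1-p^\circ(a,r),\,1-p^\circ(a',r)\}\ge\mu(r)\varepsilon(r).
\]
The same bound holds if $f(r)<-z_0$, with $p^\circ$ in place of $1-p^\circ$. Together with \eqref{e:witness}, this gives
\[
m_0\sum_{r:\,|f(r)|\le z_0}\mu(r)\ge\sum_{r:\,|f(r)|\le z_0}\mu(r)\varepsilon(r)\ge\gamma/4.
\]
By \eqref{e:jump}, for each $r$ at least one of $\lambda^\circ(a,r)$ and $\lambda^\circ(a',r)$ differs from $f(r)$ by $M/2$ or more. Hence $P^\circ(\mathcal E_u)\ge\gamma/(4m_0)$, and \eqref{e:c1} gives $\hP(\mathcal E_u)\ge\gamma/(16m_0)$.

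On $\mathcal E_u$, Lemma~\ref{l:loss}(iii) gives $w(f)\Delta(\lambda^\circ,f)\ge\kappa Mm_0/90$. By \eqref{e:identity} and \eqref{e:c2},
\[
g_f(\lambda^\circ-f)=\hP[w(f)\,\Xi]+\hP[I\,w(f)\Delta(\lambda^\circ,f)]\ge\frac{\kappa\gamma M}{1440}-\frac\zeta\kappa.
\]
Write $\lambda^\circ=\lambda_{\rm in}+\lambda_{\rm out}$, where $\lambda_{\rm out}$ collects the terms of the vertices in $N(v)-S$. Then $\lambda_{\rm in}\in\B_S$. By \eqref{e:station} and $M>\gamma$,
\[
g_f(\lambda_{\rm out})\ge\frac{\kappa\gamma M}{1440}-\frac{2\zeta}\kappa\ge\frac{\kappa\gamma M}{3000}.
\]
Now $\lambda_{\rm out}$ is a combination of at most $dA$ monomials $\one\{y_i=a\}$ with $i\notin S$, and by the choice of $u$ each coefficient is at most $M$ in absolute value. So one of these monomials has $|g_f(\phi)|\ge\theta$, and the search does not stop at $S$. The final set therefore contains $N(v)$.

\medskip\noindent\emph{Pruning is correct.}
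For the final $S$ we have $\lambda^\circ\in\B_S$. By \eqref{e:c3} and $\eta\le\zeta$, every comparison satisfies
\[
-2\zeta\le\cL_0(f_S)-\cL_0(\lambda^\circ)\le\zeta.
\]
If $u\notin N(v)$, then also $\lambda^\circ\in\B_{S-u}$. So $\cL_0(f_{S-u})\le\cL_0(\lambda^\circ)+\zeta$, and $u$ is discarded.

If $u\in N(v)$, take its witness. The function $f_{S-u}$ does not depend on $y_u$. By Cauchy--Schwarz and \eqref{e:witness},
\[
P^\circ\big[I(p^\circ-\sigma(f_{S-u}))^2\big]\ge\frac12\sum_r\mu(r)\varepsilon(r)^2\ge\frac{\gamma^2}4.
\]
By \eqref{e:c3}, $\cL_0(f_{S-u})-\cL_0(f_S)\ge\gamma^2/4-3\zeta>3\zeta$, so $u$ is kept.

\medskip\noindent\emph{Running time.}
Each vertex needs $O(n_0A^2)$ fits. It also needs $O(n_0A^2)$ scans of the values $g_f(\phi)$, each costing $O(nAk)$. Summing over $v$ gives the stated bound.
\end{proof}

\subsection{Non-degeneracy of Models}

We now compare strength with the conditions used in earlier work. The hypothesis of \cite[Theorem 3]{BMS} is the following. For every $v$, every $u\in N(v)$, and every $W\subseteq V-(N(v)\cup\{v\})$ with $|W|\le d$, there are a spin $b$, an assignment $x_W$, and assignments $x,x'$ to $N(v)$ differing only at $u$, such that
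\begin{equation}\label{e:BMS}
\begin{gathered}
\big|P(X(v)=b\mid X(N(v))=x)-P(X(v)=b\mid X(N(v))=x')\big|>\epsilon,\\
P(X(N(v))=x,X(W)=x_W)>\delta,\qquad P(X(N(v))=x',X(W)=x_W)>\delta.
\end{gathered}
\end{equation}

\begin{proposition}\label{p:nondeg}
(i) Under \eqref{e:BMS}, every edge has strength above $2\epsilon\delta$.

(ii) Let $P(x)\propto\exp(\sum\beta_{uv}x_ux_v+\sum h_vx_v)$ on $\{\pm1\}^V$, with $|h_v|+\sum_u|\beta_{uv}|\le\Lambda$ for all $v$. Then $\str(u,v)\ge|\beta_{uv}|e^{-4\Lambda}$.
\end{proposition}

\begin{proof}
(i) Take $W=N(u)-(N(v)\cup\{v\})$ and $S=(N(u)\cup N(v))-\{u,v\}$. The law of $(X(u),X(v))$ given $R$ depends only on $X(S)$. So
\[
\str(u,v)=\sum_{x_S,\,a}P(x_S,X(u)=a)\sum_{b}\big|P(X(v)=b\mid x_S,X(u)=a)-P(X(v)=b\mid x_S)\big|.
\]
Keep only the two terms $(x_S,a)$ supplied by \eqref{e:BMS}, which share the same $x_S$. Each has weight above $\delta$. Their inner sums total more than $2\epsilon$, by the triangle inequality.

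(ii) For a $2\times2$ probability table, the inner sum in Definition~\ref{d:str} is four times the absolute value of the determinant. Given $R$, the determinant is $2\sinh(2\beta_{uv})/Z_0^2$, where the normalizing constant $Z_0$ is at most $4e^{2\Lambda}$.
\end{proof}

By (i), Theorem~\ref{t:general} covers every model of the form \eqref{e:gibbs} to which \cite[Theorem 3]{BMS} applies. By (ii), Theorem~\ref{t:potts} recovers the known $e^{O(\Lambda)}\operatorname{poly}(d/\alpha)\log n$ bound for Ising models of bounded degree, apart from the constants in the exponents. The next example shows that it can be exponentially better than both earlier bounds.

\begin{example}
Let $d$ be odd, and let $G$ consist of disjoint copies of $K_{d+1}$ and isolated vertices. Take the Ising model with no field and all couplings equal to $-\beta$. As $\beta\to\infty$, the law on each clique tends to the uniform law on balanced configurations. Each edge strength then tends to $P(X(u)\ne X(v))=(d+1)/(2d)>1/2$. So for all large $\beta$, Theorem~\ref{t:potts} uses $O(d^3\log n)$ samples. The width is $\beta d$, and any $\delta$ satisfying \eqref{e:BMS} is $2^{-\Omega(d)}$.
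\end{example}

\section{Remaining Questions}\label{s:open}

The strongest statement one could hope for is Theorem~\ref{t:general} with $K$ polynomial in $D$. We have neither proved nor refuted it. The proof of Theorem~\ref{t:potts} uses \eqref{e:jump}, which says that the part of a potential that makes an edge strong is comparable to its largest part. This can fail for general pairwise potentials on larger alphabets, and for $t\ge3$.

The exponents in Theorem~\ref{t:potts} have not been optimized. Theorems~\ref{t:lower} and~\ref{t:general} leave a logarithmic gap when $\tau$ is smaller than every power of $1/n$. We do not claim that the factor $\delta^{-2}$ obtained under \eqref{e:BMS} is optimal. Finally, \cite[Theorem 2]{BMS} reaches time $O(n^{d+2}\log n)$ under a different hypothesis, which we have not treated.

\begin{thebibliography}{99}
\bibitem{BCSV} A. Blanca, Z. Chen, D. \v Stefankovi\v c and E. Vigoda. Structure learning of $H$-colorings. ALT 2018. arXiv:1708.05118.
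\bibitem{Bresler} G. Bresler. Efficiently learning Ising models on arbitrary graphs. STOC 2015.
\bibitem{BGS} G. Bresler, D. Gamarnik and D. Shah. Structure learning of antiferromagnetic Ising models. NIPS 2014.
\bibitem{BMS} G. Bresler, E. Mossel and A. Sly. Reconstruction of Markov random fields from samples: some observations and algorithms. arXiv:0712.1402.
\bibitem{CK} G. Chandrasekaran and A. Klivans. Learning the Sherrington--Kirkpatrick model even at low temperature. arXiv:2411.11174.
\bibitem{GM} J. Gaitonde and E. Mossel. A unified approach to learning Ising models: beyond independence and bounded width. STOC 2024.
\bibitem{GGKS} A. Gollakota, P. Gopalan, A. Klivans and K. Stavropoulos. Agnostically learning single-index models using omnipredictors. arXiv:2306.10615.
\bibitem{GHKRW} P. Gopalan, L. Hu, M. Kim, O. Reingold and U. Wieder. Loss minimization through the lens of outcome indistinguishability. arXiv:2210.08649.
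\bibitem{GLS} M. Gr\"otschel, L. Lov\'asz and A. Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem{HKM} L. Hamilton, F. Koehler and A. Moitra. Information theoretic properties of Markov random fields, and their algorithmic applications. NIPS 2017.
\bibitem{Hastad} J. H\aa stad. On the size of weights for threshold gates. \emph{SIAM J. Discrete Math.} 7, 1994.
\bibitem{KM} A. Klivans and R. Meka. Learning graphical models using multiplicative weights. FOCS 2017.
\bibitem{MTT} S. Muroga, I. Toda and S. Takasu. Theory of majority decision elements. \emph{J. Franklin Inst.} 271, 1961.
\bibitem{OKK} P. Okoroafor, R. Kleinberg and M. Kim. Near-optimal algorithms for omniprediction. arXiv:2501.17205.
\bibitem{SW} N. Santhanam and M. Wainwright. Information-theoretic limits of selecting binary graphical models in high dimensions. \emph{IEEE Trans. Inform. Theory} 58, 2012.
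\bibitem{SP} R. Shah and J. Peters. The hardness of conditional independence testing and the generalised covariance measure. \emph{Ann. Statist.} 48, 2020.
\bibitem{SSZ} S. Shalev-Shwartz, N. Srebro and T. Zhang. Trading accuracy for sparsity in optimization problems with sparsity constraints. \emph{SIAM J. Optim.} 20, 2010.
\bibitem{VTS} V. Vovk, A. Takemura and G. Shafer. Defensive forecasting. AISTATS 2005.
\bibitem{VML} M. Vuffray, S. Misra and A. Lokhov. Efficient learning of discrete graphical models. NeurIPS 2020.
\bibitem{VMLC} M. Vuffray, S. Misra, A. Lokhov and M. Chertkov. Interaction screening: efficient and sample-optimal learning of Ising models. NIPS 2016.
\bibitem{WSD} S. Wu, S. Sanghavi and A. Dimakis. Sparse logistic regression learns all discrete pairwise graphical models. NeurIPS 2019.
\end{thebibliography}

\end{document}
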